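\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\Nm}{N_{\mathrm{mul}}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\title{A Short Proof of the Local Support Transition Theorem\\ for the Amplitude-Constrained AWGN Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The capacity-achieving input of the additive white Gaussian noise channel with amplitude constraint $A$ has finitely many mass points. Barletta and Dytso proved that, under a small change of $A$, every nonzero mass point persists and varies continuously, while the support gains at most one point, and only at the origin. We give a short proof of this theorem. Two applications of one form of Rolle's theorem show that the optimal input has at most $k+1$ mass points whenever a real-rooted polynomial of degree $k$ has small mean square under it. We apply this to the polynomial that vanishes on the support at a nearby amplitude, and the theorem follows from weak continuity and symmetry. The proof needs no complex analysis, no implicit function theorem, no classification of the zeros of the KKT function, and no continuity of that function in $A$.
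\end{abstract}

\section{Introduction}

Let $Z$ be standard normal, and let the input $X$ be independent of $Z$. The additive white Gaussian noise (AWGN) channel with amplitude constraint $A>0$ and its capacity are
\begin{equation}
Y=X+Z,\qquad C(A)=\max_{X:\:|X|\le A} I(X;Y).
\end{equation}
The maximum is attained by a unique law $P_A^\star$, the capacity-achieving input distribution (CAID), whose support has a finite number $K(A)$ of points \cite{Smith}.

This paper concerns the dependence of the support on $A$. The main theorem of Barletta and Dytso \cite[Thm.~3]{BD} makes three assertions about the amplitudes $A$ near a fixed $A_0>0$:
\begin{enumerate}
\item The support size satisfies $K(A_0)\le K(A)\le K(A_0)+1$.
\item Each nonzero support point has a unique continuation, whose location and mass are continuous at $A_0$. The continuations of $\pm A_0$ are $\pm A$.
\item Any other change of the support takes place at the origin.
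\end{enumerate}
We prove all three from Smith's optimality conditions and Rolle's theorem. The precise statement is Theorem~\ref{thm:main}.

\subsection{Past Work}

Smith \cite{Smith} established the uniqueness and finiteness of the CAID and characterized it by Karush--Kuhn--Tucker (KKT) conditions. Sharma and Shamai \cite{SS} studied the first transitions of the support and conjectured that $K(A)$ is nondecreasing, with jumps of size one. Dytso, Yagli, Poor, and Shamai \cite{DYPS} used Karlin's oscillation theorem \cite{Karlin} to bound the number of zeros of the KKT function $G_A$ by the number of times the output density crosses a fixed level. Our proof keeps this reduction.

The closest work is \cite{BD}. There, Karlin's theorem and a bound for exponential polynomials show that $G_{A_0}$ has at most $2K(A_0)$ real zeros, counted with multiplicity. The support accounts for all but two of them, and symmetry forces any exceptional interior zero to lie at the origin. This comparison of counts and this use of symmetry are also at the center of our argument. To pass from $A_0$ to $A$, the authors of \cite{BD} classify the zeros by order and prove that $G_A''$ and the entire extension of $G_A$ depend continuously on $A$. They then use strict concavity and Hurwitz's theorem to treat the interior points, the endpoints, and four cases at the origin.

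Two later developments are relevant. Liu, Xu, and Xu \cite{LXX} certified the first three transitions by interval arithmetic. Fan, Zou, Gao, and Wang \cite{FZGW} proved the full conjecture of Sharma and Shamai, and extended it to Sibson information in \cite{FZGW2}. Section~2 of \cite{FZGW} contains a second route to the local theorem. It combines the same count of zeros with the nondegeneracy of a Hessian and the holomorphic implicit function theorem, in separate coordinates for a birth and for a split. That paper also determines the direction of each transition, which neither \cite{BD} nor the present paper does.

Our tools are classical. The method of removing zeros one at a time by Rolle's theorem goes back to Laguerre's treatment of Descartes' rule of signs \cite{Laguerre}; see also \cite[Part~V]{PS}. Measuring closeness to a $k$-point law by the mean square of a polynomial of degree $k$ is standard in the theory of mixtures \cite{Lindsay}. The signed measure in the first step of Proposition~\ref{prop:count} appears, up to normalization, in the large-amplitude analysis of \cite{FZGW}.

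\subsection{Outline and Contributions}

The paper is arranged as follows:
\begin{enumerate}
\item Section~\ref{sec:prelim} states Smith's theorem and proves the one zero-counting lemma that we use.
\item Section~\ref{sec:zeros} contains the new step, Proposition~\ref{prop:count}. It bounds the number of zeros of $G_A$ under a strict inequality on a single moment of $P_A^\star$. Such an inequality survives a small change of $A$, so we never have to follow a zero or compare $G_A$ with $G_{A_0}$. As a by-product, we recover the classification of zeros in \cite{BD}.
\item Section~\ref{sec:transitions} deduces the theorem from this bound and the weak continuity of the CAID. The routine proof of the latter is in Appendix~\ref{app:cont}.
\end{enumerate}

\subsection{Notation}

We write $X_A^\star$ for a random variable with law $P_A^\star$, and $\phi$ for the standard Gaussian density. For a signed measure $\nu$, we set $(\phi*\nu)(y)=\int\phi(y-x)\,\nu(\rmd x)$, and we identify a function $g$ with the measure $g(x)\,\rmd x$. The optimal output density is $f_A=\phi*P_A^\star$. The symbols $\sfD$, $h$, and $\Rightarrow$ stand for relative entropy, differential entropy (both in nats), and weak convergence. For a smooth $F:\bbR\to\bbR$, the number of real zeros counted with multiplicity, possibly infinite, is $\Nm(F)$.

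\section{Preliminaries}
\label{sec:prelim}

\subsection{KKT Conditions}

The following theorem of Smith \cite{Smith} is the only result about the CAID that we quote.

\begin{lem}\label{lem:KKT}
For every $A>0$, the CAID exists, is unique, and has finite support. The KKT function
\begin{equation}
G_A(x)=\sfD\bigl(\phi(\cdot-x)\,\|\,f_A\bigr)-C(A)
\end{equation}
satisfies $G_A\le0$ on $[-A,A]$ and $G_A=0$ on $\supp(P_A^\star)$.
\end{lem}

Mutual information is unchanged when the input is reflected or translated. By uniqueness, $P_A^\star$ is therefore symmetric. Its support contains $\pm A$, since otherwise a small translation would produce a second maximizer.

Expanding the relative entropy gives
\begin{equation}\label{eq:G}
G_A=\phi*\xi_A,\qquad \xi_A=\log\frac{\kappa_A}{f_A},\qquad \kappa_A=\rme^{-C(A)-h(Z)}.
\end{equation}
Every probability law $P$ on $[-B,B]$ satisfies
\begin{equation}\label{eq:envelope}
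\phi(|y|+B)\le(\phi*P)(y)\le\phi\bigl(\max\{|y|-B,0\}\bigr).
\end{equation}
Hence $\xi_A$ is continuous, grows at most quadratically, and is positive for large $|y|$.

\subsection{A Zero-Counting Technique}

Rolle's theorem gives $\Nm(F)\le\Nm(F')+1$. Indeed, differentiation lowers the order of each zero by one, and $F'$ vanishes between any two zeros of $F$. We use this in the following form.

\begin{lem}\label{lem:rolle}
Let $\nu$ be the sum of a continuous function of at most polynomial growth and a finite signed measure with compact support. Let $p$ be a monic polynomial of degree $d$ with only real roots. If $\phi*(p\nu)>0$ on $\bbR$, then $\Nm(\phi*\nu)\le d$.
\end{lem}

\begin{proof}
For $a\in\bbR$, we have $\phi(y-x)/\phi(y-a)=\rme^{(x-a)y-(x^2-a^2)/2}$. Differentiating under the integral sign,
\begin{equation}
\frac{\rmd}{\rmd y}\,\frac{(\phi*\nu)(y)}{\phi(y-a)}
=\frac{\bigl(\phi*((x-a)\nu)\bigr)(y)}{\phi(y-a)}.
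\end{equation}
The denominator is positive, so Rolle's theorem gives $\Nm(\phi*\nu)\le\Nm\bigl(\phi*((x-a)\nu)\bigr)+1$. The measure $(x-a)\nu$ has the same form as $\nu$. Repeating the step for each root of $p$ yields $\Nm(\phi*\nu)\le\Nm(\phi*(p\nu))+d=d$.
\end{proof}

\section{Properties of Zeros of $G_A$}
\label{sec:zeros}

\subsection{A Moment Bound on the Number of Zeros}

For a monic real polynomial $w$, define
\begin{equation}
c(w)=\min_{y\in\bbR}\bbE\bigl[w(y+Z)^2\bigr].
\end{equation}
The expectation is a polynomial in $y$ that is positive everywhere, so the minimum is attained and $c(w)>0$. This constant does not depend on $A$.

\begin{prop}\label{prop:count}
Let $A>0$, and let $w$ be a monic polynomial of degree $k$ with only real roots. If
\begin{equation}\label{eq:test}
\bbE\bigl[w(X_A^\star)^2\bigr]<\kappa_A\,c(w),
\end{equation}
then
\begin{equation}\label{eq:count}
2K(A)-2\le\Nm(G_A)\le2k.
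\end{equation}
In particular, $K(A)\le k+1$.
\end{prop}

\begin{proof}
First, take $\nu=\kappa_A\,\rmd x-P_A^\star$, so that $\phi*\nu=\kappa_A-f_A$. Since $\phi\le1$, condition \eqref{eq:test} gives, for every $y$,
\begin{equation}
\bigl(\phi*(w^2\nu)\bigr)(y)
=\kappa_A\,\bbE\bigl[w(y+Z)^2\bigr]-\bbE\bigl[w(X_A^\star)^2\,\phi(y-X_A^\star)\bigr]>0.
\end{equation}
By Lemma~\ref{lem:rolle} with $p=w^2$, the function $\kappa_A-f_A$ has at most $2k$ zeros. The same is then true of $\xi_A$.

Next, let $y_1,\dots,y_s$, where $s\le2k$, be the zeros at which $\xi_A$ changes sign, and put $p(y)=\prod_{i=1}^s(y-y_i)$. The product $p\,\xi_A$ never changes sign and is positive for large $y$. It is thus positive outside a finite set, and $\phi*(p\,\xi_A)>0$. By Lemma~\ref{lem:rolle} and \eqref{eq:G}, we get $\Nm(G_A)\le s\le2k$.

Finally, by Lemma~\ref{lem:KKT}, $G_A$ vanishes at $\pm A$ and at the $K(A)-2$ interior support points. The latter are local maxima, so they are at least double zeros. Hence $\Nm(G_A)\ge2+2(K(A)-2)$.
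\end{proof}

\subsection{Order of Zeros of $G_A$}

This subsection is not needed for Theorem~\ref{thm:main}. We include it because the other structural results of \cite[Thm.~2, Cor.~1]{BD} follow at once. As in \cite{BD}, a zero of $G_A$ in $(-A,A)$ is an \emph{inactive contact point} if it is not in the support. It is a \emph{degenerate support point} if it is in the support and $G_A''$ vanishes there.

\begin{cor}\label{cor:order}
For every $A>0$, no point other than the origin is an inactive contact point or a degenerate support point. If the origin is an inactive contact point, it is a zero of order two. If it is a degenerate support point, it is a zero of order four and $G_A^{(4)}(0)<0$.
\end{cor}

\begin{proof}
Take $w$ with one root at each support point. The left side of \eqref{eq:test} is zero, so $\Nm(G_A)\le2K(A)$. Each zero in $(-A,A)$ is a local maximum of finite order. Its order is therefore even, and its first nonzero derivative is negative. Consequently, an inactive contact point or a degenerate support point adds at least two to the lower bound $2K(A)-2$ in \eqref{eq:count}. There is room for only one such point, and it adds exactly two. By symmetry, it is the origin.
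\end{proof}

\section{Transitions of the Support Points}
\label{sec:transitions}

\subsection{Continuity of the Optimal Input}

We need only one continuity statement.

\begin{prop}\label{prop:cont}
If $A\to A_0>0$, then $P_A^\star\Rightarrow P_{A_0}^\star$.
\end{prop}

\begin{proof}
This is a standard consequence of compactness and uniqueness, also used in \cite{BD}. A full proof is given in Appendix~\ref{app:cont}.
\end{proof}

\subsection{Support Size Transitions}

The following statement contains both \cite[Thm.~3]{BD} and the description of the transitions in \cite[Cor.~2]{BD}.

\begin{thm}\label{thm:main}
Fix $A_0>0$, and let $S=\supp(P_{A_0}^\star)$. Let $r>0$ be any radius for which the intervals $J_x=(x-r,x+r)$, $x\in S\cup\{0\}$, have disjoint closures. There exists $\varepsilon>0$ such that the following hold for every $A>0$ with $|A-A_0|<\varepsilon$.
\begin{enumerate}
\item $K(A_0)\le K(A)\le K(A_0)+1$.
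\item For each nonzero $x\in S$, the interval $J_x$ contains exactly one support point $x_A$ of $P_A^\star$. If $x=\pm A_0$, then $x_A=\pm A$. As $A\to A_0$,
\begin{equation}
x_A\to x,\qquad P_A^\star(\{x_A\})\to P_{A_0}^\star(\{x\}).
\end{equation}
\item All remaining support points of $P_A^\star$ lie in $J_0=(-r,r)$. If $0\notin S$, they form the set $\varnothing$ or $\{0\}$. If $0\in S$, they form the set $\{0\}$ or a pair $\{-t,t\}$ with $0<t<r$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $k=K(A_0)$ and $w(u)=\prod_{x\in S}(u-x)$. For $A\le A_0+1$, the laws $P_A^\star$ are supported in a common compact interval. Proposition~\ref{prop:cont} therefore gives, as $A\to A_0$,
\begin{equation}
\bbE\bigl[w(X_A^\star)^2\bigr]\to\bbE\bigl[w(X_{A_0}^\star)^2\bigr]=0.
\end{equation}
For the same $A$, we have $\kappa_A\ge\kappa_{A_0+1}>0$, because $C$ is nondecreasing. Thus \eqref{eq:test} holds for $A$ near $A_0$, and Proposition~\ref{prop:count} gives $K(A)\le k+1$.

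The endpoints of each $J_x$ carry no mass under $P_{A_0}^\star$, so Proposition~\ref{prop:cont} also gives
\begin{equation}\label{eq:mass}
P_A^\star(J_x)\to P_{A_0}^\star(\{x\})>0,\qquad x\in S.
\end{equation}
Hence, for $A$ near $A_0$, each of these $k$ disjoint intervals contains a support point of $P_A^\star$. This proves claim~1 and leaves at most one support point to be located.

Suppose that $P_A^\star$ had a second support point in some $J_x$ with $x\ne0$, or a support point outside all the intervals $J_x$, $x\in S\cup\{0\}$. Its mirror image would be another extra point, and we would have $K(A)\ge k+2$. So each $J_x$ with $x\ne0$ contains exactly one support point $x_A$, and all the other support points lie in $J_0$.

Now \eqref{eq:mass} is the stated convergence of the masses. Since \eqref{eq:mass} also holds for every smaller radius, $x_A\to x$. If we take $\varepsilon\le r$, the support points $\pm A$ lie in $J_{\pm A_0}$, so they are the continuations of $\pm A_0$. This proves claim~2.

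Finally, $J_0$ contains at most one support point if $0\notin S$, and one or two if $0\in S$. These points form a symmetric set, which proves claim~3.
\end{proof}

\begin{rem}
The constant in \eqref{eq:test} can be made explicit. Let $\mathrm{He}_k$ be the monic Hermite polynomial of degree $k$. For monic $w$ of degree $k$, orthogonality gives $\bbE[w(y+Z)\mathrm{He}_k(Z)]=\bbE[\mathrm{He}_k(Z)^2]=k!$. The Cauchy--Schwarz inequality then gives $c(w)\ge k!$. Thus $K(A)\le k+1$ whenever $w$ has only real roots and $\bbE[w(X_A^\star)^2]<k!\,\kappa_A$.
\end{rem}

\section{Conclusion and Outlook}

The local transition theorem rests on one inequality. If the CAID is close to a $k$-point law in the sense of \eqref{eq:test}, then it has at most $k+1$ mass points. Weak continuity accounts for $k$ of them, and symmetry confines the remaining change to the origin.

Condition \eqref{eq:test} holds on both sides of $A_0$, so the argument does not show that $K(A)$ is nondecreasing. That fact is proved in \cite{FZGW} by a homotopy of linearized KKT equations and a totally positive determinant. It would be interesting to know whether it, too, follows from a direct use of Lemma~\ref{lem:rolle}.

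\appendix

\section{Proof of Proposition~\ref{prop:cont}}
\label{app:cont}

Fix $B>A_0$. For a law $P$ on $[-B,B]$, the mutual information is $I(P)=h(\phi*P)-h(Z)$. For each $y$, the value $f(y)=(\phi*P)(y)$ is weakly continuous in $P$. By \eqref{eq:envelope},
\begin{equation}
|f(y)\log f(y)|\le\phi\bigl(\max\{|y|-B,0\}\bigr)\,\bigl|\log\phi(|y|+B)\bigr|,
\end{equation}
and the right side is integrable. By dominated convergence, $I$ is weakly continuous on the laws on $[-B,B]$.

This set of laws is weakly compact. It therefore suffices to show that, if $A_n\to A_0$ with $A_n\le B$ and $P_{A_n}^\star\Rightarrow P$, then $P=P_{A_0}^\star$. The limit $P$ is supported in $[-A_0-\delta,A_0+\delta]$ for every $\delta>0$, and hence in $[-A_0,A_0]$. The law $Q_n$ of $(A_n/A_0)X_{A_0}^\star$ is feasible at amplitude $A_n$, and $Q_n\Rightarrow P_{A_0}^\star$. Consequently,
\begin{equation}
I(P)=\lim_{n\to\infty}I(P_{A_n}^\star)\ge\lim_{n\to\infty}I(Q_n)=C(A_0).
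\end{equation}
The uniqueness in Lemma~\ref{lem:KKT} gives $P=P_{A_0}^\star$. \qed

\end{document}
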